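\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Talg}{T_{\rm alg}}

\begin{document}

\title{Optimal Calculation of Correlation Functions In and Out of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent clock-register algorithm estimates an equilibrium correlation function at $N$ time lags to error $\epsilon$ in total evolution time $O(N\log N/\epsilon^2)$. It requires a stationary state, and it is known to be optimal only among measurements on its own clock state. We determine the optimal evolution time among all quantum algorithms with black-box access to the dynamics. It is $\Theta(N\min\{\sqrt N/\epsilon,\ \log(2+N\epsilon^2)/\epsilon^2\})$, with no hidden logarithms, and is attained by a coherent readout of the clock. We then remove the restriction to stationary states and to two-point functions. All $N^2$ values of a nonequilibrium two-time function follow from $O(N\log^2N/\epsilon^2)$ shots of uncontrolled forward evolution, and all equilibrium cross-correlations of $K$ probes from $O(K\log^2(KN)/\epsilon^2)$ shots. Both are cases of a bound for correlators of any fixed even order, including out-of-time-order correlators. We prove that its evolution time is optimal up to a constant at high precision, and up to a squared logarithm otherwise.
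\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Spectra, susceptibilities and transport coefficients of a many-body system are computed from correlation functions
\begin{align}
G_{AB}(t,t')=\bra{\psi}A(t)^\dagger B(t')\ket{\psi},
\end{align}
where $A(t)=e^{iHt}Ae^{-iHt}$. In equilibrium only the lag $t-t'$ matters~\cite{Kubo}. After a quench or a pump pulse both times matter, and nonequilibrium Green's function methods work with the full two-time table~\cite{Aoki}. Nonlinear spectroscopy and out-of-time-order correlators (OTOCs) involve still more time arguments~\cite{Loaiza,Swingle}. In each case one wants a whole table of values, and a quantum computer pays for it mainly in Hamiltonian evolution.

The Hadamard test and its multi-time versions fill the table one entry at a time~\cite{Ortiz,Somma,Pedernales}. Ancilla registers have also been used to sample spectra~\cite{Sels,Loaiza} and to treat many times in superposition~\cite{Diaz}. The closest work to ours is that of Shen, Van Beeumen, de Jong and K\"okc\"u~\cite{Shen}, who let a clock register select when a probe is inserted. For a stationary state, they obtain $N$ lags to error $\epsilon$ from $O(\log N/\epsilon^2)$ shots of $O(N)$ time steps each. They show that this many copies of the clock state are necessary, which does not constrain algorithms that use the dynamics in another way. They leave nonequilibrium functions and OTOCs open.

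Other methods become available if circuits can be inverted. Gradient estimation~\cite{Jordan} yields $d$ expectation values from $\sqrt d/\epsilon$ state preparations, up to logarithmic factors~\cite{Huggins,CHJ,Apeldoorn,Wada}. It has been applied to time series~\cite{Huggins,Xu}, and Ref.~\cite{Shen} observes that it gives all lags from $\widetilde O(\sqrt N/\epsilon)$ calls to the clock circuit. The lower bounds of Refs.~\cite{Huggins,CHJ} count calls to an unknown state preparation and say nothing about evolution time. Reference~\cite{Liu} bounds the evolution needed for individual spectral values. To our knowledge, the cost of a whole table has not been determined.

Here we determine it. For an equilibrium two-point function the optimal total evolution time is $\Theta(N R(N,\epsilon))$, where
\begin{align}
R(d,\epsilon)=\min\Big\{\frac{\sqrt d}{\epsilon},\ \frac{\log(2+d\epsilon^2)}{\epsilon^2}\Big\}.
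\label{eq:R}
\end{align}
Our algorithm is asymptotically cheaper than clock sampling whenever $\epsilon\le N^{-1/2+o(1)}$. It also improves on the better of clock sampling and gradient estimation, even if the logarithms of the latter are ignored. At $\epsilon=N^{-1/2}\log N$, for example, both of them use at least of order $\log N/\epsilon^2$ calls, while $R=O(\log\log N/\epsilon^2)$. For $\epsilon\ge N^{-1/2+c}$ with fixed $c>0$, our lower bound shows that no quantum algorithm beats Ref.~\cite{Shen} by more than a constant.

We then treat $K$ probes, arbitrary states, and $2k$-point functions with any time ordering. Let $n=(KN)^k$, and let $\kappa=n/N$ for a stationary state and $\kappa=n$ otherwise. The optimal evolution time is
\begin{align}
N\kappa\,\min\{\sqrt n/\epsilon,\ 1/\epsilon^2\},
\label{eq:general}
\end{align}
up to a constant when $\epsilon\le n^{-1/2}$ and up to $O(\log^2n)$ otherwise. Within these factors, stationarity saves exactly one power of $N$ at every even order.

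Section~\ref{sec:algorithm} contains the algorithms and lower bounds: Theorems~\ref{thm:upper} and~\ref{thm:lower} for equilibrium two-point functions, and Theorems~\ref{thm:genupper} and~\ref{thm:genlower} for the general case. Section~\ref{sec:compare} compares the costs with earlier protocols, Sec.~\ref{sec:example} applies them to a fermionic chain, and Sec.~\ref{sec:discussion} describes what remains open.

\section{The Algorithm}\label{sec:algorithm}

We measure time in units of the grid spacing, write $U=e^{-iH}$, and take $N$ to be a power of two. Probes are known unitaries. A mixed state $\rho$ is represented by a purification $\ket\psi$ and is called stationary if $[H,\rho]=0$. An algorithm succeeds if all requested values are within $\epsilon$ simultaneously.

With \emph{sample access}, an algorithm receives copies of $\rho$. With \emph{coherent access}, it may run and invert a circuit that prepares $\ket\psi$. The dynamics is a black box. The algorithm may apply $e^{-it\Lambda\otimes H}$ to any of its system registers, where $\Lambda$ is a Hermitian operator on ancillas with $\|\Lambda\|\le1$, and may apply arbitrary $H$-independent operations in between. This includes controlled, fractional and reversed evolution. The total evolution time $\Talg$ is the worst-case sum of all durations $t$. Our lower bounds allow all of these operations. Our algorithms use only uncontrolled steps $U^{\pm1}$.

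\subsection{Correlations in a clock register}

We begin with a stationary state and the values $G_{AB}(j)=G_{AB}(t+j,t)$ for $|j|<N$. We run the circuit of Ref.~\cite{Shen} on a window of $2N$ times. A selector qubit and a clock are put in uniform superposition, the system evolves, and the selected probe is inserted at the selected time. The output is
\begin{align}
\ket\Psi=\frac{U^{2N-1}}{\sqrt{4N}}\sum_{t=0}^{2N-1}\big[\ket{0,t}A(t)+\ket{1,t}B(t)\big]\ket\psi .
\label{eq:history}
\end{align}
A \emph{call} is one run of this circuit or of its inverse, including the preparation of $\ket\psi$. It uses $O(N)$ time steps.

Pad the clock to dimension $4N$ and let $\mathbb T\ket t=\ket{t+1\bmod 4N}$. The lag $j$ occurs $2N-|j|$ times in the window, so
\begin{align}
G_{AB}(j)=\frac{2N}{2N-|j|}\bra\Psi(X+iY)\otimes\mathbb T^j\ket\Psi ,
\label{eq:lag}
\end{align}
where $X$ and $Y$ act on the selector. The $2N$ observables $X\otimes\re\mathbb T^j$ and $X\otimes\im\mathbb T^j$, $0\le j<N$, commute and have norm at most one. The same holds with $Y$ in place of $X$. The prefactor in Eq.~\eqref{eq:lag} is at most two, so it suffices to estimate each of these two families to error $\epsilon/8$.

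\subsection{Coherent readout}

Our readout acts on $M$ copies, $\ket\Omega=\ket\Psi^{\otimes M}$, and works for any circuit preparing any $\ket\Psi$. Its first step converts the mean of an observable on $\ket\Omega$ into a phase. Alternating a reflection with a Cayley transform is the idea behind the scalar mean estimator of Kothari and O'Donnell~\cite{KO}, and the vector $\tilde\chi$ below plays the role of a catalyst in the sense of Ref.~\cite{BJY} (see also Ref.~\cite{CAG}). We add two registers. A moving wave packet makes the phase linear in the mean, and a superposed copy index gives a Grover-type saving in $M$.

\begin{lemma}[Phase accumulation]\label{lem:phase}
Let $O$ be a known Hermitian operator with mean $\mu$ and variance $\sigma^2$ in $\ket\Omega$. For every integer $Q\ge1$ there is a circuit with $2Q$ calls that maps $\ket\Omega\ket0$ to $e^{i\mu}\ket\Omega\ket0$, up to an error of norm $O((1+\sqrt M\sigma)/Q)$. The constant is universal, and only the gates between the calls depend on $O$.
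\end{lemma}

\begin{proof}
Let $P_c$ project copy $c$ onto $\ket\Psi$. Add an index register $\mathbb C^M$ with uniform state $\ket+$, and define
\begin{align}
\mathcal R=\sum_{c=1}^M\ket c\bra c\otimes(2P_c-1).\nonumber
\end{align}
This costs two calls: swap copy $c$ into a fixed slot, unprepare it, reflect about the zero state, prepare it again, and swap back.

The vector $\chi=(O-\mu)\Omega$ has norm $\sigma$ and is orthogonal to $\Omega$. It is therefore the sum of the mutually orthogonal vectors $\chi_c=P_1\cdots P_{c-1}(1-P_c)\chi$. Put $\tilde\chi=\sqrt M\sum_c\ket c\chi_c$ and $\tilde\Omega=\ket+\Omega$. Then $\|\tilde\chi\|=\sqrt M\sigma$ and
\begin{align}
\bra+\tilde\chi=\chi,\qquad \mathcal R\tilde\chi=-\tilde\chi,\qquad\mathcal R\tilde\Omega=\tilde\Omega .
\label{eq:catalyst}
\end{align}

Next add a ring of circumference $4$, with a position $s$ on a grid of spacing $\varsigma$ and squared norm $\varsigma\sum_s\|u(s)\|^2$. Set $\tau=1/Q$ and let $1/\varsigma\ge2$ be a power of two with $\varsigma\le\tau/(1+\|O\|)^2$. Fix a smooth real function $f$ on the ring with $f=0$ on $[0,1]$ and $f=1$ on $[2,3]$. Let $g$ be the normalized packet proportional to $\sin^4\pi s$ on $[0,1]$ and zero elsewhere. Both $f$ and $g$ have two derivatives bounded by universal constants.

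The difference operator $\partial u(s)=[u(s+\varsigma)-u(s-\varsigma)]/2\varsigma$ is anti-Hermitian. With $\Gamma=\sum_s\ket s\bra s\otimes e^{if(s)O}$, the operator
\begin{align}
\mathcal C=\ket+\bra+\otimes\Gamma\,\frac{1-\tau\partial}{1+\tau\partial}\,\Gamma^\dagger-(1-\ket+\bra+)\otimes1\nonumber
\end{align}
is thus unitary, and it needs no calls. The circuit prepares $g\,\tilde\Omega$ and applies $(\mathcal{RC})^Q$.

To follow the state, let $g_q(s)=g(s-2q\tau)$ and
\begin{align}
\xi_q^\pm=e^{i\mu f}\big[(g_q\pm\tau g_q')\tilde\Omega\mp i\tau f'g_q\,\tilde\chi\big].
\label{eq:xi}
\end{align}
Let $u_q=g_qe^{if(\mu-O)}\Omega$. Differentiating and using Eq.~\eqref{eq:catalyst} gives $\bra+\xi_q^\pm=\Gamma(u_q\pm\tau u_q')$. The components of $\xi_q^+$ and $\xi_q^-$ orthogonal to $\ket+$ are negatives of each other. The Cayley transform sends $u_q+\tau\partial u_q$ to $u_q-\tau\partial u_q$, so
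\begin{align}
\|\mathcal C\xi_q^+-\xi_q^-\|\le2\tau\|\partial u_q-u_q'\|=O(\tau^2).\nonumber
\end{align}
The last step uses $\|u_q''(s)\|=O((1+\|O\|)^2)$ and the choice of $\varsigma$. By Eq.~\eqref{eq:catalyst},
\begin{align}
\mathcal R\xi_q^-=e^{i\mu f}\big[(g_q-\tau g_q')\tilde\Omega-i\tau f'g_q\,\tilde\chi\big].\nonumber
\end{align}
Taylor's theorem gives $g_q-\tau g_q'=g_{q+1}+\tau g_{q+1}'+O(\tau^2)$ and $g_q=g_{q+1}+O(\tau)$. Hence
\begin{align}
\|\mathcal{RC}\xi_q^+-\xi_{q+1}^+\|=O\big(\tau^2(1+\sqrt M\sigma)\big).\nonumber
\end{align}

Because $f$ is constant on the supports of $g_0$ and $g_Q$, we have $\xi_0^+=g\tilde\Omega+O(\tau)$ and $\xi_Q^+=e^{i\mu}g_Q\tilde\Omega+O(\tau)$. Adding the errors of the $Q$ steps and unpreparing the known state $g_Q\ket+$ completes the proof.
\end{proof}

Phase kickback now displaces one pointer per observable, as in gradient estimation~\cite{Jordan,Huggins}. We give the pointers a compactly supported cosine profile, a device also used in Ref.~\cite{COPW}, so that the union bound costs no calls.

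\begin{lemma}[Pointer readout]\label{lem:readout}
Let $O_1,\dots,O_d$ be known Hermitian operators whose means $\mu_j$ in $\ket\Omega$ lie in $[-1,1]$. Given $\Sigma>0$ and $0<\eta\le1$, there is a procedure with
\begin{align}
O\big(M+\sqrt M\,\Sigma/\eta\big)
\end{align}
calls that, whenever $\sum_j\Var O_j\le\Sigma^2$, returns all $\mu_j$ within $\eta$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
On a circle of length $2\pi$, let $\varphi(x)=\eta^{-1/2}\cos(\pi x/2\eta)$ for $|x|\le\eta$ and $\varphi=0$ elsewhere. Write $\varphi(x)=(2\pi)^{-1/2}\sum_pc_pe^{-ipx}$. The distribution $|c_p|^2$ is symmetric and has second moment $\int|\varphi'|^2=\pi^2/4\eta^2$. Restricting to $|p|\le\lceil25\sqrt d/\eta\rceil$ removes weight at most $0.004/d$. Let $\tilde\varphi$ be the renormalized truncation, whose second moment is no larger.

Prepare $\ket\Omega$ and $d$ pointers in the state $\tilde\varphi$. Conditioned on the pointer values $p=(p_1,\dots,p_d)$, apply Lemma~\ref{lem:phase} to $\sum_jp_jO_j$, using a ring fine enough for every $p$. The $p_j$ are independent with mean zero, so the variance $\sigma_p^2$ of this operator obeys
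\begin{align}
\E_p\,\sigma_p^2=\sum_j\E[p_j^2]\Var O_j\le\frac{\pi^2\Sigma^2}{4\eta^2}.\nonumber
\end{align}
Errors in different branches $p$ are orthogonal. Hence $Q=O(1+\sqrt M\Sigma/\eta)$ makes the total error at most $0.003$ in norm, which changes any probability by at most $0.006$.

In the ideal state, pointer $j$ has wave function $\tilde\varphi(x-\mu_j)$. Apply $e^{-ipx_0}$ with $x_0$ uniformly random, measure in the Fourier basis, and add $x_0$ to the resulting angle. This samples $x$ with density $|\tilde\varphi(x-\mu_j)|^2$. Since $\varphi$ vanishes outside $[-\eta,\eta]$,
\begin{align}
\Pr[|x-\mu_j|>\eta]\le1-|\langle\varphi|\tilde\varphi\rangle|^2\le0.004/d.\nonumber
\end{align}
A union bound finishes the proof.
\end{proof}

\subsection{Optimal estimation of all time lags}

Lemma~\ref{lem:readout} with $M=1$ gives the first branch of Eq.~\eqref{eq:R}. For the second branch we deliberately take too few samples for a union bound, then locate and repair the wrong estimates. Each estimate is tested by an alarm bit, whose variance is at most its mean. Alarms of this kind also appear in shadow tomography~\cite{Li}. The factor $\sqrt M$ in Lemma~\ref{lem:readout} lets us read all alarm probabilities for a constant multiple of the cost of the sample.

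\begin{theorem}[Equilibrium upper bound]\label{thm:upper}
Let $0<\epsilon\le1$. With coherent access to a stationary state, $O(R(N,\epsilon))$ calls suffice to estimate $G_{AB}(j)$ within $\epsilon$ for all $|j|<N$, with probability at least $0.9$. Thus $\Talg=O(NR(N,\epsilon))$.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:lag}, it suffices to estimate the means $\mu_j$ of $d$ commuting observables of norm at most one, with $O(R(d,\epsilon))$ calls and failure probability at most $0.03$. Lemma~\ref{lem:readout} with $M=1$ and $\Sigma^2=d$ uses $O(\sqrt d/\epsilon)$ calls.

For the other branch, set $M=\lceil32\epsilon^{-2}\ln(8+2d\epsilon^2)\rceil$ and let $\bar O_j$ be the average of $O_j$ over $M$ copies. Hoeffding's inequality~\cite{Hoeffding} gives
\begin{align}
\Pr\big[|\bar O_j-\mu_j|>\epsilon/4\big]\le2e^{-M\epsilon^2/32}\le\frac1{4+d\epsilon^2}.
\label{eq:hoeffding}
\end{align}

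\emph{Sample.} Measure all $\bar O_j$ jointly, with outcomes $\nu_j$. On $M$ fresh copies, let $\Pi_j$ be the spectral projector onto $|\bar O_j-\nu_j|>\epsilon/2$, and let $q_j$ be its mean. Applying Eq.~\eqref{eq:hoeffding} to both sets of copies gives $\E_\nu q_j\le2/(4+d\epsilon^2)$. By Markov's inequality, with probability at least $0.99$,
\begin{align}
\sum_j\Var\Pi_j\le\sum_jq_j\le200/\epsilon^2.
\label{eq:alarms}
\end{align}
Moreover, $|\nu_j-\mu_j|>\epsilon$ implies $q_j\ge3/4$, again by Eq.~\eqref{eq:hoeffding}.

\emph{Locate.} Apply Lemma~\ref{lem:readout} to the $\Pi_j$ with $\Sigma^2=200/\epsilon^2$ and $\eta=1/4$. This takes $O(M+\sqrt M/\epsilon)=O(M)$ calls. Flag $j$ if the estimate of $q_j$ is at least $1/2$. If the readout succeeds, every wrong $\nu_j$ is flagged, and every flagged index has $q_j\ge1/4$. By Eq.~\eqref{eq:alarms} there are then at most $800/\epsilon^2$ flags. Abort if there are more.

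\emph{Repair.} Estimate the flagged means by Lemma~\ref{lem:readout} on one copy, with $\Sigma^2=800/\epsilon^2$ and $\eta=\epsilon$. This takes $O(1/\epsilon^2)$ calls. Output $\nu_j$ for the unflagged indices.

Each stage fails with probability at most $0.01$, and the three stages together use $O(M)$ calls.
\end{proof}

Medians over $O(\log(1/\delta))$ repetitions reduce the failure probability to $\delta$.

We now prove that no other use of the dynamics does better. The tool is a continuous-time form of the dimension count of Farhi \emph{et al.}~\cite{Farhi}. A related argument for unitary tomography appears in Ref.~\cite{HKOT}.

\begin{lemma}[Counting bound]\label{lem:count}
For each $\gamma>0$ there are $c,m_0>0$ with the following property. Let $H_z=H_0+V_z$ for $z\in\mathcal Z\subseteq\{\pm1\}^m$, where $m\ge m_0$, $V_z$ is linear in $z$, and $\|V_z\|\le v$ on $\mathcal Z$. Suppose that no other input depends on $z$, and that each answer is correct for at most a fraction $e^{-\gamma m}$ of $\mathcal Z$. Then success probability $2/3$ on every $z$ requires $\Talg\ge cm/v$.
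\end{lemma}

\begin{proof}
Defer all measurements. Adaptively chosen durations can be absorbed into $\Lambda$ by cutting time into short slices, at arbitrarily small extra cost. Expand the final state $\Phi_z$ in a Dyson series in $V_z$. The term of order $q$ is a polynomial of degree at most $q$ in $z$, with norm at most $(v\Talg)^q/q!$.

Choose $\beta>0$, depending only on $\gamma$, so that $\sum_{q\le\beta m}\binom mq\le e^{\gamma m/2}$. Suppose $v\Talg\le\beta m/2e$. Each term with $q>\beta m$ then has norm at most $2^{-q}$. Hence every $\Phi_z$ is within $2^{1-\beta m}$ of one subspace of dimension at most $e^{\gamma m/2}$, spanned by the coefficients of the multilinear monomials in the truncated series. Let $\Pi$ project onto it.

Let $E_z$ be the sum of the measurement effects of all answers correct for $z$. By hypothesis, $\E_zE_z\le e^{-\gamma m}I$. The average success probability is at most
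\begin{align}
\E_z\Tr(\Pi E_z)+2^{2-\beta m}\le e^{-\gamma m/2}+2^{2-\beta m},\nonumber
\end{align}
which is below $2/3$ for large $m$.
\end{proof}

Our hard spectrum consists of $\ell$ interleaved frequency combs, with one hidden sign per line. The offsets of the combs form a geometric sequence, so that all $\ell$ combs add constructively at some lag. This produces the logarithm in Eq.~\eqref{eq:R}.

\begin{theorem}[Equilibrium lower bound]\label{thm:lower}
There are constants $N_0,\epsilon_0>0$ such that for $N\ge N_0$ and $\epsilon\le\epsilon_0$, every algorithm that estimates $G_{AA}(j)$ within $\epsilon$ for all $0\le j<N$, with probability $2/3$, has
\begin{align}
\Talg=\Omega(NR(N,\epsilon)).
\end{align}
This holds even if $A$ is a single-qubit Pauli operator, $\|H\|=O(1)$, and $\ket\psi$ is a known, unique ground state with gap at least one.
\end{theorem}

\begin{proof}
Set
\begin{align}
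h&=\min\{\lfloor(48\epsilon)^{-2}\rfloor,N/8\},&\ell&=\lfloor\log_4(N/2h)\rfloor,\nonumber\\
m&=h\ell,&v&=48\epsilon\sqrt h/N.\nonumber
\end{align}
Then $\ell\ge1$ and $vN\le1$, and the choice of $N_0,\epsilon_0$ makes $m$ as large as needed.

The system is a qubit and a register with basis $\ket{l,u}$, where $1\le l\le\ell$ and $0\le u<h$. Let $\ket+$ be the uniform state of the register. Take $\ket\psi=\ket0\ket+$, let $A=X$ act on the qubit, and define
\begin{align}
H_z={}&\ket0\bra0\otimes(1-\ket+\bra+)\nonumber\\
&+\ket1\bra1\otimes\sum_{l,u}(\theta_{lu}+vz_{lu})\ket{l,u}\bra{l,u},\nonumber
\end{align}
with $\theta_{lu}=2\pi+2\pi(u+4^{-l})/h$. These instances have the properties stated in the theorem. Their correlation functions are $G_z(j)=m^{-1}\sum_{l,u}e^{-ij(\theta_{lu}+vz_{lu})}$. For $y=z-z'$,
\begin{align}
|G_z(j)-G_{z'}(j)|=\frac{|\sin jv|}{m}\Big|\sum_{l,u}y_{lu}e^{-ij\theta_{lu}}\Big|.\nonumber
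\end{align}
For $N/2\le j<N$ we have $\sin jv\ge jv/2\ge12\epsilon\sqrt h$. If one answer is correct for both $z$ and $z'$, then at all these lags
\begin{align}
\Big|\sum_{l,u}y_{lu}e^{-ij\theta_{lu}}\Big|\le\frac{\ell\sqrt h}{6}.
\label{eq:close}
\end{align}

Consider $j=J+hr$, with $N/2\le J<N/2+h$ and $0\le r<4^\ell$. These lags are less than $N$. With $\hat y_l(J)=\sum_uy_{lu}e^{-2\pi iJu/h}$, the sum in Eq.~\eqref{eq:close} equals
\begin{align}
\sum_{l=1}^\ell\hat y_l(J)\,e^{-2\pi iJ4^{-l}/h}\,e^{-2\pi ir4^{-l}}.\nonumber
\end{align}
The last factor depends only on the lowest $l$ base-four digits of $r$, and the $l$th digit rotates it by any chosen multiple of $\pi/2$. Choosing the digits in order, we can bring every term within an angle $\pi/4$ of the positive real axis. Thus Eq.~\eqref{eq:close} gives $\sum_l|\hat y_l(J)|\le\sqrt2\,\ell\sqrt h/6$ for each $J$, and so
\begin{align}
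F(z):=\frac1h\sum_J\sum_l|\hat z_l(J)-\hat z'_l(J)|\le\frac{\ell\sqrt h}4 .
\label{eq:F}
\end{align}

Fix $z'$ and let $z$ be uniform. The variable $S=\hat z_l(J)$ is symmetric, with $\E|S|^2=h$ and $\E|S|^4\le3h^2$. Symmetry and H\"older's inequality give $\E|S-a|\ge\E|S|\ge\sqrt{h/3}$ for every $a\in\mathbb C$. Hence $\E F\ge\ell\sqrt h/2$. The function $F$ is convex, and it is $\sqrt\ell$-Lipschitz by Parseval's identity and the Cauchy--Schwarz inequality.

Talagrand's inequality states that a convex $b$-Lipschitz function of independent signs deviates from its mean by $t$ or more with probability at most $C_1e^{-c_1t^2/b^2}$, for universal $C_1,c_1>0$~\cite{Talagrand}. Equation~\eqref{eq:F} therefore holds for at most a fraction $C_1e^{-c_1m/16}$ of all $z$. Lemma~\ref{lem:count} now gives
\begin{align}
\Talg=\Omega(m/v)=\Omega(N\ell\sqrt h/\epsilon).\nonumber
\end{align}
If $h=N/8$, this is $\Omega(N^{3/2}/\epsilon)$. Otherwise $\sqrt h=\Theta(1/\epsilon)$ and $\ell=\Omega(\log(2+N\epsilon^2))$. In both cases the claim follows.
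\end{proof}

\subsection{Nonequilibrium and multi-operator construction}

Let $A_1,\dots,A_K$ be unitary probes and fix $k\ge1$. Constants may depend on $k$ from here on. A \emph{history} is a list $x=((a_1,t_1),\dots,(a_k,t_k))$ of probe labels and integer times $0\le t_i<N$, in any order. There are $n=(KN)^k$ histories. We want every entry of
\begin{align}
\begin{split}
G(y,x)&=\bra\psi W_y^\dagger W_x\ket\psi,\\
W_x&=A_{a_k}(t_k)\cdots A_{a_1}(t_1).
\end{split}
\label{eq:table}
\end{align}
For $k=1$ this is the matrix of two-time functions, and for $k=2$ it includes the OTOCs. Recall that $\kappa=n/N$ if the state is promised to be stationary, and $\kappa=n$ otherwise.

Use $k$ clocks and selectors, each on a window of $2N$ times, and sweep through the window $k$ times in alternating directions. The $i$th sweep inserts the $i$th probe. Up to a common unitary, branch $x$ carries $W_x\ket\psi$. A call still takes $O(N)$ steps, and the reduced state of the clocks and selectors has entries
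\begin{align}
\bra x\rho_{\rm Clk}\ket y=G(y,x)/(2^kn).
\end{align}

Let $x+r$ be the history $x$ with all times shifted by $r$. Define $J_x=\sum_{r=0}^{N-1}\ket r\bra{x+r}$ in the stationary case and $J_x=\bra x$ otherwise. In both cases, with $\bar\kappa=2^k\kappa$,
\begin{align}
J_xJ_x^\dagger=1,\qquad\Tr[\rho_{\rm Clk}J_y^\dagger J_x]=G(y,x)/\bar\kappa .
\label{eq:J}
\end{align}

The signals have size $1/\bar\kappa$, so treating them as generic bounded observables would cost $\bar\kappa^2/\epsilon^2$ copies. We save a factor $\bar\kappa$ by using the fact that their second moments are also of order $1/\bar\kappa$. The observables do not commute, and for sample access we use dimension-free shadow tomography~\cite{Aaronson,JHL,GPSTW}. Theorem~1.1 of Ref.~\cite{GPSTW} states that a collective measurement on $O(\log d\,\log(d/\delta)/\eta^2)$ copies of any state estimates $d$ given observables of norm at most one within $\eta$, with probability $1-\delta$.

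\begin{theorem}[General upper bound]\label{thm:genupper}
Let $0<\epsilon\le1$ and $0<\delta\le1/3$. All entries of Eq.~\eqref{eq:table} can be estimated within $\epsilon$, with probability $1-\delta$, from
\begin{enumerate}
\item[(a)] $O(\kappa\log n\,\log(n/\delta)/\epsilon^2)$ shots with sample access, or
\item[(b)] $O(\kappa\sqrt n\,\log(1/\delta)/\epsilon)$ calls with coherent access.
\end{enumerate}
Each shot or call uses $O(N)$ uncontrolled time steps. For $k=1$, protocol (a) evolves only forward in time. With $\kappa=n$, the Hamiltonian may depend on time.
\end{theorem}

\begin{proof}
(a) For each pair of histories and each $\zeta\in\{1,-i\}$, let
\begin{align}
E=\tfrac14(J_y+\zeta J_x)^\dagger(J_y+\zeta J_x),\qquad0\le E\le1.\nonumber
\end{align}
Since $G(x,x)=1$, Eq.~\eqref{eq:J} shows that $E$ has mean $(1+r)/2\bar\kappa$, where $r=\re[\zeta G(y,x)]\in[-1,1]$. Group the clock states into blocks of $\bar\kappa$. On one block, the observable $(1-E)^{\otimes\bar\kappa}$ has norm at most one and mean
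\begin{align}
\Big(1-\frac{1+r}{2\bar\kappa}\Big)^{\bar\kappa}.\nonumber
\end{align}
This decreases in $r$, with a slope of magnitude at least $\frac12(1-1/\bar\kappa)^{\bar\kappa-1}\ge1/2e$. An estimate within $\epsilon/4e$ therefore determines $r$ within $\epsilon/2$, and the two values of $\zeta$ determine $G(y,x)$ within $\epsilon$. Apply shadow tomography to these at most $2n^2$ observables, counting each block as one copy.

(b) Let $S=J_y^\dagger J_x$. The observables $\bar\kappa\re S$ and $\bar\kappa\im S$ have means $\re G(y,x)$ and $\im G(y,x)$. Since
\begin{align}
(\re S)^2+(\im S)^2=\tfrac12(J_x^\dagger J_x+J_y^\dagger J_y),\nonumber
\end{align}
their variances sum to at most $\bar\kappa$. Without stationarity there are $n^2=n\kappa$ pairs. With it, only pairs whose earliest time is zero are needed, and there are at most $2kn^2/N=2kn\kappa$ of those. Apply Lemma~\ref{lem:readout} with $M=1$, $\eta=\epsilon/2$ and $\Sigma^2=2kn\kappa\bar\kappa$, and take medians.

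When $\kappa=n$, no step used that the time steps are the same unitary, so $H$ may depend on time.
\end{proof}

To match these bounds, we build a system that records its own history and couples pairs of records weakly.

\begin{theorem}[General lower bound]\label{thm:genlower}
Fix $k$. There are $N_0,\epsilon_0>0$ such that for all $K\ge1$, $N\ge N_0$ and $\epsilon\le\epsilon_0$, every algorithm that estimates all entries of Eq.~\eqref{eq:table} within $\epsilon$, with probability $2/3$, has
\begin{align}
\Talg=\Omega\big(N\kappa\min\{\sqrt n/\epsilon,\ 1/\epsilon^2\}\big).
\end{align}
This holds both with and without the promise of stationarity, even for a known pure state and a time-independent Hamiltonian of norm $O(1)$.
\end{theorem}

\begin{proof}
The stationary case with $k=K=1$ follows from Theorem~\ref{thm:lower}, so we exclude it.

\emph{The system.} A record $\lambda$ is a list of at most $k$ pairs $(a,c)$, where $a$ is a probe label and $c\in\mathbb Z_N$. An incomplete record, of length less than $k$, has basis states $\ket{\lambda;c}$ with a stopwatch reading $c\in\mathbb Z_N$. A complete record has basis states $\ket\lambda\ket u$ with $0\le u<h$. Let $\ket+$ be the uniform state over $u$.

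The probe $A_a$ acts on $\ket{\lambda;c}$ by appending $(a,c)$ to $\lambda$. It keeps the stopwatch reading if the new record is incomplete, and replaces it by $\ket+$ otherwise. This maps an orthonormal set to an orthonormal set, so it extends to a unitary. The initial state is $\ket\psi=\ket{\emptyset;0}$.

On incomplete records, choose $H$ of norm at most $\pi$ such that $U$ increments $c$. In the stationary case, set $H=0$ on the empty record instead, which makes $\ket\psi$ an eigenstate. On complete records let
\begin{align}
H=\sum_u(2\pi u/h+V_u)\otimes\ket u\bra u ,\nonumber
\end{align}
where the $V_u$ act on the record. Write $V=\bigoplus_uV_u$.

For an ordered history, $t_1\le\dots\le t_k$, we have $U^{t_k}W_x\ket\psi=\ket{\lambda(x)}\ket+$. Here $\lambda(x)=x-t_1$ in the stationary case and $\lambda(x)=x$ otherwise. For two ordered histories whose final times differ by $j=t_k(y)-t_k(x)$, it follows that
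\begin{align}
G(y,x)=\frac1h\sum_ue^{-2\pi iuj/h}\bra{\lambda(y)}e^{-ijV_u}\ket{\lambda(x)} .
\label{eq:hardG}
\end{align}

\emph{The tested entries.} We choose disjoint sets $\mathcal L_1,\mathcal L_2$ of complete records, each of size $D=\Theta(\kappa)$.

Without stationarity, take the ordered histories in $[0,N/4)$ and those in $[N/2,3N/4)$. Each pair of records then comes with one lag $j\in[N/4,N]$. We set $h_*=1$.

With stationarity, take the ordered histories in $[0,N/4)$ with $t_1=0$. There are $\Theta(\kappa)$ of them, and at least two. Split them into two equal sets, discarding one if necessary. Any pair of records can be realized at any lag $N/4\le j<3N/4$, by placing the final times at $N/4$ and $N/4+j$. We use the first $h$ of these lags and set $h_*=N/2$.

In both cases $Dh_*=\Theta(n)$. With $B=(240\epsilon)^{-2}$, put
\begin{align}
w=\min\{D,\lfloor B\rfloor\},\qquad h=\min\{h_*,\lfloor B/w\rfloor\}.\nonumber
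\end{align}
Then $hw\le B$ and $hw=\Theta(\min\{n,\epsilon^{-2}\})$. Form $\lfloor D/w\rfloor$ disjoint groups, each with $w$ records from $\mathcal L_1$ and $w$ from $\mathcal L_2$. In each group we test the $w^2$ pairs with $\lambda(x)\in\mathcal L_1$ and $\lambda(y)\in\mathcal L_2$, each at its $h$ lags. The number of tested entries is
\begin{align}
m=\lfloor D/w\rfloor hw^2\ge Dhw/2 ,\nonumber
\end{align}
which the choice of $N_0,\epsilon_0$ makes as large as needed.

\emph{The hidden signs.} For each group and each $u$, let $V_u$ couple the two halves of the group by $b$ times a $w\times w$ sign matrix and by its transpose, where $b=30\epsilon\sqrt h/N$. All other entries vanish. This defines $V=V_z$, linear in $m$ signs $z$.

Let $\mathcal Z$ contain the $z$ for which every sign matrix has norm at most $8\sqrt w$. The norm of a matrix is at most twice the maximum of its bilinear form over a $1/4$-net of the sphere, and there is such a net with at most $9^w$ points. By Hoeffding's inequality, a random sign matrix violates the bound with probability at most $81^we^{-8w}<0.03$. Thus $|\mathcal Z|\ge1.94^m$, and on $\mathcal Z$,
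\begin{align}
\|V_z\|\le v:=240\epsilon\sqrt{hw}/N\le1/N.\nonumber
\end{align}

\emph{Separation.} Let $z,z'\in\mathcal Z$ differ in $\Delta$ positions, so that $\|V_z-V_{z'}\|_F^2=8b^2\Delta$. Expand the exponential in Eq.~\eqref{eq:hardG}. Only odd powers of $V$ connect $\mathcal L_1$ to $\mathcal L_2$, and they have the same block pattern as $V$. If $e^{-ijV}$ is replaced by any Hermitian $Z$ with this pattern, Parseval's identity shows that the $m$ tested entries form a vector of Euclidean norm $\|Z\|_F/\sqrt{2h}$. Also, by telescoping,
\begin{align}
\|V_z^q-V_{z'}^q\|_F\le qv^{q-1}\|V_z-V_{z'}\|_F .\nonumber
\end{align}
Let $\mathcal D$ be the Euclidean norm of the vector of tested differences $(G_z-G_{z'})/j$. Separating the linear term and using $jv\le1$,
\begin{align}
\mathcal D&\ge\Big(1-\sum_{q=3,5,\dots}\frac1{(q-1)!}\Big)\frac{\|V_z-V_{z'}\|_F}{\sqrt{2h}}\nonumber\\
&\ge0.9\,b\sqrt{\Delta/h}=27\epsilon\sqrt\Delta/N .\nonumber
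\end{align}
If one answer is correct for both $z$ and $z'$, then $j\ge N/4$ gives $\mathcal D\le8\epsilon\sqrt m/N$. Hence $\Delta\le m/10$.

A Hamming ball of radius $m/10$ has at most $2^{0.47m}$ points, which is at most a fraction $2^{-0.48m}$ of $\mathcal Z$. Lemma~\ref{lem:count} gives $\Talg=\Omega(m/v)=\Omega(ND\sqrt{hw}/\epsilon)$, as claimed.
\end{proof}

\subsection{Resource requirements}

\emph{High precision.} The $\sqrt N/\epsilon$ branch of Theorem~\ref{thm:upper} holds one copy of $\ket\Psi$, together with $O(N\log(N/\epsilon))$ pointer qubits and $O(\log(N/\epsilon))$ ring qubits. Fourier transforms diagonalize both $\mathbb T$ and $\partial$, so $\mathcal C$ reduces to phase arithmetic with $N\operatorname{polylog}(N/\epsilon)$ gates. The reflection about the zero state takes a number of gates linear in the number of qubits.

\emph{Crossover.} The three-stage branch stores $M$ copies and acts on all of them between calls. It saves evolution time and state preparations, at a polynomial cost in other gates. We do not claim that it lowers the total gate count.

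\emph{Collective readout.} Theorem~\ref{thm:genupper}(a) stores only the $O(\log n)$ clock and selector qubits of each shot, so one system register can be reused. The measurement of Ref.~\cite{GPSTW} is not known to be efficient. Theorem~2 of Ref.~\cite{Li} gives the same guarantee in polynomial time from $O(\log^4d\,\log(d/\delta)/\eta^2)$ copies, for observables specified by block-encoding circuits. Our block observables have such circuits of size $\operatorname{poly}(n)$. Hence $O(\kappa\log^4n\,\log(n/\delta)/\epsilon^2)$ shots suffice with a readout time polynomial in $n$, $1/\epsilon$ and $\log(1/\delta)$.

\section{Comparison with earlier protocols}\label{sec:compare}

\begin{table*}[t]
\caption{Total evolution time at constant confidence, with constant factors omitted. Clock sampling~\cite{Shen} is run separately for each pair of probes, and in the last row for each pair of composite probes $A(t)B$. The last row has a fixed number of probes.}
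\label{tab:compare}
\begin{ruledtabular}
\footnotesize
\begin{tabular}{lcccc}
Task & Hadamard test & Clock sampling & This work & Lower bound\\
\hline
Equilibrium, one pair & $N^2\log N/\epsilon^2$ & $N\log N/\epsilon^2$ & $NR(N,\epsilon)$ & $NR(N,\epsilon)$\\[3pt]
Equilibrium, $K$ probes & $K^2N^2\log(KN)/\epsilon^2$ & $K^2N\log(KN)/\epsilon^2$ & $KN\min\{\frac{\sqrt{KN}}{\epsilon},\frac{\log^2(KN)}{\epsilon^2}\}$ & $KN\min\{\frac{\sqrt{KN}}{\epsilon},\frac1{\epsilon^2}\}$\\[3pt]
Nonequilibrium, one pair & $N^3\log N/\epsilon^2$ & not applicable & $N^2\min\{\frac{\sqrt N}{\epsilon},\frac{\log^2N}{\epsilon^2}\}$ & $N^2\min\{\frac{\sqrt N}{\epsilon},\frac1{\epsilon^2}\}$\\[3pt]
Equilibrium, four-point & $N^4\log N/\epsilon^2$ & $N^3\log N/\epsilon^2$ & $N^2\min\{\frac N\epsilon,\frac{\log^2N}{\epsilon^2}\}$ & $N^2\min\{\frac N\epsilon,\frac1{\epsilon^2}\}$
\end{tabular}
\end{ruledtabular}
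\end{table*}

\subsection{Circuit executions and evolution time}

Table~\ref{tab:compare} lists $\Talg$ for four tasks. For each protocol, dividing by $N$ gives the number of circuit executions up to a constant. In the first row, the gain over clock sampling is a factor of order $\log N/(\epsilon\sqrt N)$ for $\epsilon\le N^{-1/2}$, and of order $\log N/\log(2+N\epsilon^2)$ above that. This gain uses coherent access. In the other rows, a gain of $K/\log(KN)$ or $N/\log N$ is already available with sample access.

One could also apply the existing coherent estimators of Refs.~\cite{Huggins,Apeldoorn,Wada} to the clock state. For two-point functions of one pair of probes, this reaches our high-precision scaling up to logarithmic factors. Theorems~\ref{thm:upper}--\ref{thm:genlower} show that those factors are unnecessary and that nothing further can be removed.

\subsection{Implementation of Hamiltonian simulation}

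Simulation errors do not accumulate over the coherent calls. Fix a unitary circuit that implements every branch of one call to accuracy $\varepsilon$, and use its exact inverse for the inverse calls. Lemmas~\ref{lem:phase} and~\ref{lem:readout} apply to the state that this circuit actually prepares. Its branches are still unit vectors, so the variance bounds are unchanged. Each estimated correlator is an average of overlaps between branches, and it moves by at most $2\varepsilon$.

Thus $\varepsilon=\Theta(\epsilon)$ suffices, as it does for clock sampling. Up to constants, a call costs as many Trotter steps or qubitization queries as a shot of Ref.~\cite{Shen}. The ratios between the two clock columns of Table~\ref{tab:compare} therefore carry over to both simulation methods.

\section{Example}\label{sec:example}

Consider the spinless Hubbard chain on $L$ sites used as a benchmark in Ref.~\cite{Shen}. Its $K=2L$ Majorana operators are Pauli strings. Each correlator $\langle c_i(t)c_j^\dagger(t')\rangle$ or $\langle c_i^\dagger(t)c_j(t')\rangle$ is a sum of four Majorana correlators with coefficients of modulus $1/4$, so it inherits their error bound.

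In a ground or thermal state, Theorem~\ref{thm:genupper}(a) gives the Green's function for all site pairs and all lags from $O(L\log^2(LN)/\epsilon^2)$ shots. Clock sampling pair by pair uses $O(L^2\log(LN)/\epsilon^2)$. After an interaction quench, or under a time-dependent drive, all $O(L^2N^2)$ values of the lesser and greater Green's functions follow from $O(LN\log^2(LN)/\epsilon^2)$ shots of a single forward circuit. These are analytic upper bounds. Our lower bounds concern worst-case Hamiltonians and need not hold for this model.

\section{Discussion and Outlook}\label{sec:discussion}

The black-box cost of an equilibrium two-point function is $\Theta(NR(N,\epsilon))$. Clock sampling attains it at low precision, and coherent readout attains it at every precision. The same clock state also suffices without stationarity and at higher order, where it gives Eq.~\eqref{eq:general}.

Three questions remain. First, for the general table at low precision, our bounds differ by up to a factor $\log^2n$. Shadow tomography with $O(\log d/\eta^2)$ copies would remove one logarithm. The repair strategy of Theorem~\ref{thm:upper} does not apply directly, because its first stage needs commuting observables. Second, Theorem~\ref{thm:genupper}(a) measures many clock states jointly, and we do not know the optimal tradeoff between shots and quantum memory. Third, Theorem~\ref{thm:upper} reverses both the evolution and the state preparation. We have not determined the high-precision cost when only forward evolution is available.

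\end{document}
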